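\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Optimality of Adaptive Link Selection in Buffer-Aided Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Zlatanov, Schober, and Popovski on two-hop transmission through a buffered half-duplex relay. The theorem states that the throughput is maximized by selecting, in each slot, the link with the larger weighted capacity, where the weight balances the mean rates of the two links. Our proof rests on one identity, valid for every policy and every channel realization. It expresses the number of delivered bits as a policy-independent quantity minus three non-negative losses. The upper bound, its achievability, and the conditions that every optimal policy must meet are all read off this identity with the help of the ergodic theorem. The proof covers stationary ergodic fading and competing policies that know the entire future of the channel. It also extends to optimal power allocation.
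\end{abstract}

\section{Introduction}

The study of the three-node relay channel goes back to van der Meulen \cite{vdM} and to Cover and El Gamal \cite{CE}. If the relay is half-duplex, a schedule must specify when it listens and when it transmits. Xia \emph{et al.} \cite{Xia} showed that a buffer at the relay increases the throughput even under a fixed schedule. Zlatanov, Schober, and Popovski \cite{ZSP} let the schedule follow the fading. Their main result \cite[Theorem 3]{ZSP} is that a threshold rule, which compares the two current link capacities, is optimal among all schedules, including non-causal ones.

The proof in \cite{ZSP} has three stages. An exchange argument first places the queue of an optimal policy at the edge of non-absorption. A perturbation argument, which reassigns a vanishing fraction of the slots, then removes the queue length from the throughput. Finally, the resulting binary program is treated with a Lagrangian that has one multiplier per slot. Later work keeps this order \cite{ZS,ZJS} or quotes the queueing step \cite{ZScap}. In \cite{ZJS}, for example, the search is first restricted to balanced policies, and the program is then relaxed and solved through its Karush--Kuhn--Tucker conditions. One could also assemble a proof from general queueing theory, by combining duality with Neely's rate stability theorem \cite[Theorem 2]{Neely}.

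In this paper, we do not restrict the set of policies, solve an optimization problem over schedules, or invoke a stability theorem. We observe instead that a policy can lose throughput in exactly three ways: it can select the link with the smaller weighted capacity, leave bits in the buffer, or offer the relay capacity that it cannot fill. Identity (\ref{id}) accounts for these losses exactly. They are non-negative, which gives the upper bound. For the threshold rule, the first is zero and the other two are sublinear, which gives achievability. For any optimal policy all three must be sublinear, so Theorems 1 and 2 of \cite{ZSP}, which are prerequisites there, become consequences here.

The individual devices are classical. Bounding a constrained optimum by a weighted sum is weak duality \cite{Everett}, and our weights are those of the Lagrangian in \cite{ZSP}. Looking back to the last time a queue was empty is standard in the theory of Lindley \cite{Lindley} and Loynes \cite{Loynes}. Choosing a threshold as a quantile, with randomized ties, is the Neyman--Pearson construction \cite{NP}. Our contribution is the short route to the theorem obtained by joining them in (\ref{id}).

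Section \ref{model} fixes the model. Section \ref{link} treats link selection with fixed powers, Section \ref{power} adds power allocation, and Section \ref{concl} concludes. The delay constrained protocols of \cite{ZSP} are not considered.

\section{System Model}\label{model}

A backlogged source communicates with a destination through a half-duplex relay whose buffer is unlimited and initially empty. There is no direct link.

\subsection{Channel Model}

In slot $i$, the source--relay and relay--destination links have signal-to-noise ratios $s(i)$ and $r(i)$ and capacities $S(i)=\log_2(1+s(i))$ and $R(i)=\log_2(1+r(i))$. We assume only that the pair $(S(i),R(i))$ is a non-negative, stationary, and ergodic process with finite means. The slot index is dropped inside expectations.

We use Birkhoff's ergodic theorem \cite[Ch.~2]{EW}: for a stationary ergodic process, the time average of an integrable function of the current state converges almost surely to its expectation. When ties are broken by coin flips, we also use that such a process remains ergodic when an independent i.i.d.\ sequence is adjoined to it \cite[Ch.~2]{EW}.

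\subsection{Transmission Protocol and Throughput}

A \emph{policy} is any sequence $d_i\in\{0,1\}$, $i\ge1$. It may depend on the whole channel realization. The source transmits if $d_i=0$, and the relay transmits if $d_i=1$. The queue length obeys $Q(0)=0$ and
\begin{equation}\label{queue}
Q(i)=Q(i-1)+(1-d_i)S(i)-d_i\min\{R(i),Q(i-1)\}.
\end{equation}
Over the first $N$ slots, the bits received by the relay, the capacity offered to the relay, and the bits delivered to the destination are, respectively,
\begin{equation*}
A_N=\sum_{i=1}^N(1-d_i)S(i),\quad
B_N=\sum_{i=1}^N d_iR(i),\quad
D_N=\sum_{i=1}^N d_i\min\{R(i),Q(i-1)\}.
\end{equation*}
The \emph{throughput} is $\lim_{N\to\infty}D_N/N$, when this limit exists. Let $U(N)=B_N-D_N$ be the offered capacity that went unused. Then
\begin{equation}\label{books}
A_N=D_N+Q(N),\qquad B_N=D_N+U(N),\qquad Q(N)\ge0,\quad U(N)\ge0.
\end{equation}
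Note that $U$ changes in slot $i$ only if $d_i=1$ and $R(i)>Q(i-1)$, and such a slot ends with $Q(i)=0$.

\section{Adaptive Link Selection}\label{link}

\subsection{Problem Formulation}

We seek the largest throughput over all policies. The candidates are the \emph{threshold policies} with weight $\mu\in[0,1]$,
\begin{equation}\label{rule}
d_i=\begin{cases}1&\text{if }(1-\mu)R(i)>\mu S(i),\\ 0&\text{if }(1-\mu)R(i)<\mu S(i).\end{cases}
\end{equation}
In a tie, $d_i=1$ is chosen independently with a fixed probability $p$. For $p=1$ and $\rho=\mu/(1-\mu)$, this is the rule of \cite{ZSP}: the relay transmits if and only if $\log_2(1+r(i))\ge\rho\log_2(1+s(i))$. A threshold policy is \emph{balanced} if
\begin{equation}\label{bal}
E\{(1-d)S\}=E\{dR\}.
\end{equation}
A balanced threshold policy always exists, as Lemma \ref{exist} will show.

\subsection{Optimal Link Selection Policy}

Fix $\mu\in[0,1]$ and put
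\begin{equation*}
M_N=\sum_{i=1}^N\max\{\mu S(i),(1-\mu)R(i)\},\qquad L_N=M_N-\mu A_N-(1-\mu)B_N .
\end{equation*}
The quantity $M_N$ does not depend on the policy. The quantity $L_N$ is the sum of $|\mu S(i)-(1-\mu)R(i)|$ over the slots $i\le N$ that violate (\ref{rule}). In particular, $L_N\ge0$.

\begin{lemma}\label{key}
For every policy, every channel realization, and every $N$,
\begin{equation}\label{id}
D_N=M_N-L_N-\mu\,Q(N)-(1-\mu)\,U(N).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Add the two equations in (\ref{books}) with weights $\mu$ and $1-\mu$.
\end{IEEEproof}

The main theorem follows directly from this identity.

\begin{theorem}\label{main}
Consider a balanced threshold policy with weight $\mu$, and let
\begin{equation*}
\tau^*=E\{\max\{\mu S,(1-\mu)R\}\}.
\end{equation*}
With probability one, this policy has throughput $\tau^*=E\{dR\}$, and all policies simultaneously satisfy $\limsup_{N\to\infty}D_N/N\le\tau^*$.
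\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

We call a policy \emph{optimal} if its throughput is $\tau^*$. The same identity shows what all optimal policies have in common.

\begin{theorem}\label{nec}
In Theorem \ref{main}, suppose that $0<\mu<1$. With probability one, every optimal policy satisfies
\begin{equation}\label{rates}
\lim_{N\to\infty}A_N/N=\lim_{N\to\infty}B_N/N=\tau^*
\end{equation}
and violates (\ref{rule}) in only $o(N)$ of the first $N$ slots.
\end{theorem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{remark}
These two theorems contain Theorems 1--3 of \cite{ZSP}. There, a queue is called absorbing if its arrival rate exceeds the throughput. By (\ref{rates}), the queue of an optimal policy is non-absorbing. By Theorem \ref{main}, any increase of its arrival rate, however small, makes it absorbing. This is \cite[Theorem 1]{ZSP}. Equation (\ref{rates}) is \cite[Theorem 2]{ZSP}, written with time averages so that it also applies to non-stationary policies. By the ergodic theorem, it forces every optimal threshold policy to satisfy (\ref{bal}). Together with the optimality and essential uniqueness of (\ref{rule}), this is \cite[Theorem 3]{ZSP}.
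\end{remark}

\subsection{Optimal Decision Threshold}

It remains to choose the weight, which turns out to be a quantile.

\begin{lemma}\label{exist}
A balanced threshold policy exists. If $S$ and $R$ are almost surely positive, its weight satisfies $0<\mu<1$. If $s$ and $r$ are independent and have densities, as in \cite[Lemma 1]{ZSP}, one may also take $p=1$.
\end{lemma}
\begin{IEEEproof}
Let $Z=R/(S+R)$, with $Z=0$ if $S+R=0$. Define a finite measure on $[0,1]$ by $m(I)=E\{(S+R)\mathbf 1_{\{Z\in I\}}\}$. Adding $E\{dS\}$ to both sides turns (\ref{bal}) into $E\{d(S+R)\}=E\{S\}$. Since (\ref{rule}) compares $Z$ with $\mu$ whenever $S+R>0$, this reads
\begin{equation*}
m((\mu,1])+p\,m(\{\mu\})=E\{S\}.
\end{equation*}
The total mass of $m$ is at least $E\{S\}$. Hence the least $\mu\in[0,1]$ with $m((\mu,1])\le E\{S\}$ also satisfies $m([\mu,1])\ge E\{S\}$, and a suitable $p\in[0,1]$ exists. If $S,R>0$, the weights $0$ and $1$ always select the same link and are not balanced. For independent links with densities, ties have probability zero.
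\end{IEEEproof}

\begin{remark}
Our conventions on ties and ergodicity are needed for the theorem to be true. If $S=R=1$, a rule with $p=1$ always selects the same link and delivers nothing, whereas $\tau^*=1/2$.

The ergodicity assumed in \cite{ZSP} must be read as ergodicity of the pair, which is how it is used there. To see this, let $S(i)$ alternate between $1$ and $2$ and let $R(i)$ alternate between $1$ and $3$, with independent uniform phases, and add small i.i.d.\ uniform noise to all values. The two processes are independent and ergodic and have densities. However, balance requires $\rho\approx3/2$ if the values $2$ and $3$ fall in the same slots, and $\rho\approx3$ otherwise. By Theorem \ref{nec}, no constant threshold is optimal in both cases. For a pair that is only stationary, our results apply to each ergodic component with its own $\mu$ and $p$.
\end{remark}

\section{Power Allocation}\label{power}

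We now show that the same argument proves \cite[Theorem 4]{ZSP}. In this section, rates are measured in nats.

\subsection{Problem Formulation}

Let the pair of channel gains $(h_S(i),h_R(i))$ be stationary and ergodic with finite means. A policy now also chooses powers $\gamma_S(i),\gamma_R(i)\ge0$, and
\begin{equation*}
S(i)=\ln(1+\gamma_S(i)h_S(i)),\qquad R(i)=\ln(1+\gamma_R(i)h_R(i)).
\end{equation*}
Given $\Gamma>0$, the policy is \emph{feasible} if $\limsup_{N\to\infty}P_N/N\le\Gamma$, where
\begin{equation*}
P_N=\sum_{i=1}^N\big[(1-d_i)\gamma_S(i)+d_i\gamma_R(i)\big].
\end{equation*}

\subsection{Optimal Power Allocation}

Write $t^+=\max\{t,0\}$. For a water level $x\ge0$, define
\begin{equation}\label{psi}
\psi(x,h)=\max_{\gamma\ge0}\{x\ln(1+\gamma h)-\gamma\}
=\begin{cases}x\ln(xh)-x+1/h&\text{if }xh>1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The maximum is attained at the familiar water-filling power $\gamma=(x-1/h)^+$. The \emph{water-filling policy} with levels $x,y$ is
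\begin{equation}\label{wf}
\begin{gathered}
\gamma_S(i)=(x-1/h_S(i))^+,\qquad\gamma_R(i)=(y-1/h_R(i))^+,\\
d_i=1\iff\psi(y,h_R(i))>\psi(x,h_S(i)).
\end{gathered}
\end{equation}
With $x=\rho/\lambda$ and $y=1/\lambda$, this is exactly the policy of \cite[Theorem 4]{ZSP}.

\begin{theorem}\label{pa}
Let $x,y>0$ be such that (\ref{wf}) satisfies (\ref{bal}) and has mean power $\Gamma$, and let $\tau^*=E\{dR\}$ under (\ref{wf}). With probability one, (\ref{wf}) is feasible and has throughput $\tau^*$, and every feasible policy has $\limsup_{N\to\infty}D_N/N\le\tau^*$. Moreover, every feasible policy with throughput $\tau^*$ satisfies (\ref{rates}) and $P_N/N\to\Gamma$.
\end{theorem}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

Suitable levels exist under the assumptions with which they are computed in \cite[Lemma 2]{ZSP}.

\begin{lemma}\label{levels}
If $h_S$ and $h_R$ are independent and have densities, then there are levels $x,y>0$ as required in Theorem \ref{pa}.
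\end{lemma}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

\section{Conclusions}\label{concl}

We have derived the optimality of threshold link selection from an exact account of the bits that a policy fails to deliver. The buffer enters only through conservation of flow and the fact that capacity goes unused only when the buffer empties. The same account characterizes all optimal policies and, with one more term, covers power allocation.

\section*{Appendix}

\subsection*{A. Proof of Theorem \ref{main}}

By the ergodic theorem, $M_N/N\to\tau^*$ almost surely. By (\ref{id}), every policy has $D_N\le M_N$. This proves the upper bound.

For the balanced threshold policy, $L_N=0$. By (\ref{books}), (\ref{bal}), and the ergodic theorem, almost surely
\begin{equation*}
X_N:=Q(N)-U(N)=A_N-B_N=o(N).
\end{equation*}
Thus, for each $\epsilon>0$ there is a $C$ with $|X_j|\le\epsilon j+C$ for all $j$, so that $\max_{j\le N}|X_j|=o(N)$. Let $k$ be the last index in $\{0,\dots,N\}$ with $Q(k)=0$. Since $U$ changes only in slots that end with an empty buffer,
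\begin{equation}\label{last}
U(N)=U(k)=-X_k=o(N),\qquad Q(N)=X_N-X_k=o(N).
\end{equation}
Now (\ref{id}) gives $D_N/N\to\tau^*$, and $D_N=B_N-U(N)$ gives $\tau^*=E\{dR\}$. \hfill$\blacksquare$

\subsection*{B. Proof of Theorem \ref{nec}}

For an optimal policy, $M_N-D_N=o(N)$. By (\ref{id}) and $0<\mu<1$, each of the non-negative quantities $L_N$, $Q(N)$, and $U(N)$ is $o(N)$. Hence (\ref{rates}) follows from (\ref{books}).

Put $\Delta_i=|\mu S(i)-(1-\mu)R(i)|$. For each integer $n\ge1$, the number of slots $i\le N$ that violate (\ref{rule}) is at most
\begin{equation*}
nL_N+\#\{i\le N:0<\Delta_i<1/n\}.
\end{equation*}
After division by $N$, this tends to $\Pr\{0<\Delta_1<1/n\}$, outside a null set that does not depend on the policy. Let $n\to\infty$. \hfill$\blacksquare$

\subsection*{C. Proof of Theorem \ref{pa}}

Redefine
\begin{equation*}
M_N=\sum_{i=1}^N\max\{\psi(x,h_S(i)),\psi(y,h_R(i))\},\qquad L_N=M_N-(xA_N+yB_N-P_N).
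\end{equation*}
By (\ref{psi}), $L_N\ge0$ for every policy, and $L_N=0$ for (\ref{wf}). Adding the equations in (\ref{books}) with weights $x$ and $y$ gives
\begin{equation}\label{id2}
(x+y)D_N=M_N+P_N-L_N-xQ(N)-yU(N).
\end{equation}
Since $0\le\psi(x,h)\le x^2h$, the functions
\begin{equation*}
H(x,y)=E\{\max\{\psi(x,h_S),\psi(y,h_R)\}\},\qquad J(x,y)=\frac{H(x,y)+\Gamma}{x+y}
\end{equation*}
are finite, and $M_N/N\to H$ almost surely. By (\ref{id2}), every feasible policy has $\limsup D_N/N\le J$.

For (\ref{wf}), the ergodic theorem gives $P_N/N\to\Gamma$ and $A_N-B_N=o(N)$, so (\ref{last}) holds as before. Hence $D_N/N\to J$, and $J=E\{dR\}=\tau^*$.

Finally, if a feasible policy has throughput $J$, then (\ref{id2}) gives
\begin{equation*}
(N\Gamma-P_N)+L_N+xQ(N)+yU(N)=o(N).
\end{equation*}
The first term is at least $-o(N)$ and the others are non-negative, so each is $o(N)$. With (\ref{books}), this proves the last claim. \hfill$\blacksquare$

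\subsection*{D. Proof of Lemma \ref{levels}}

We minimize the function $J$ of Appendix C over $x,y\ge0$ with $x+y>0$. It is continuous by dominated convergence, and it tends to infinity at the origin because $\Gamma>0$. It also tends to infinity as $\max\{x,y\}\to\infty$, by monotone convergence, because $\psi(t,h)/t$ increases to infinity with $t$ for every $h>0$. Hence a minimum exists.

By (\ref{psi}), $\partial_x\psi(x,h)=(\ln(xh))^+$, which is the water-filling rate and is at most $xh$. Moreover, $\psi(x,\cdot)$ is strictly increasing where it is positive. Thus, for fixed $(x,y)$, the values $\psi(x,h_S)$ and $\psi(y,h_R)$ are almost surely either distinct or both zero. In the latter case $S=R=0$. In both cases, their maximum has partial derivatives $(1-d)S$ and $dR$, evaluated under (\ref{wf}). Dominated convergence gives
\begin{equation*}
\partial_xJ=\frac{E\{(1-d)S\}-J}{x+y},\qquad\partial_yJ=\frac{E\{dR\}-J}{x+y},
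\end{equation*}
with one-sided derivatives on the axes.

At $x=0$ we have $S=0$ and hence $\partial_xJ<0$. Likewise, $\partial_yJ<0$ at $y=0$. The minimum is therefore interior, and there $E\{(1-d)S\}=E\{dR\}=J$, which is (\ref{bal}). Taking expectations in $L_1=0$ shows that the mean power is $(x+y)J-H=\Gamma$. \hfill$\blacksquare$

\end{document}
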